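\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{On the regularity of affine cocycles \\ over irrational rotations:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be an irrational rotation of the circle and let
$\psi(x)=\{x\}-\frac12$. Conze and Pi\c{e}kniewska proved that the
$\R^2$-valued cocycle $(\psi(x),\psi(x+\beta))$ is regular over $T$,
whatever the angle of $T$ and the parameter $\beta$. We give a short,
self-contained proof of this theorem. Its main step is an $L^1$ bound
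at suitable multiples of the denominators of the angle. The bound
follows from the triangle inequality and replaces the case analysis
of the original argument. We also reprove, in every dimension, that
the diagonal consists of essential values.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix an irrational number $\alpha\in(0,1)$, and let $Tx=x+\alpha$ act
on $\T=\R/\Z$ with Lebesgue measure $\mu$. Given
$\beta_1,\dots,\beta_d\in[0,1)$, put
\begin{equation}\label{Psi}
\Psi(x):=(\psi(x),\psi(x+\beta_1),\dots,\psi(x+\beta_d)),
\qquad \psi(x)=\{x\}-\tfrac12 .
\end{equation}
The cocycle $\Psi$ is called regular if it is cohomologous to a
cocycle which takes values in a closed subgroup of $\R^{d+1}$ and is
ergodic there. Motivated by the study of self-joinings, Lema\'nczyk,
Mentzen and Nakada \cite{LeMeNa03} proved regularity for $d=1$ when
$\alpha$ has bounded partial quotients. Conze and Pi\c{e}kniewska
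\cite{CoPi12} removed this restriction: \emph{for $d=1$, the cocycle
$\Psi$ is regular for every irrational $\alpha$ and every
$\beta=\beta_1$.} The purpose of this note is to give a simpler proof
of their theorem (Theorem~\ref{main} below). Their further results
for $d\geq2$, such as the non-regular examples for $d=3$, are not
reproved here.

As in \cite{CoPi12}, two things have to be found among the essential
values of $\Psi$: the diagonal and, if $\beta\notin\Z\alpha+\Z$, one
vector outside it. Let $q_n$ be the denominators of $\alpha$. In
\cite[\S4.1]{CoPi12} the diagonal is obtained from limit
distributions along $(q_n)$, using an absolute continuity result of
\cite{LePaVo96}. The additional vector comes from the step function
$\varphi(x)=\psi(x+\beta)-\psi(x)$, whose ergodic properties were
studied earlier in \cite{Or83} and \cite{Co09}. The argument of
\cite[\S\S3.1, 3.3]{CoPi12} depends on whether $q_n\beta\to0$
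modulo~$1$. If so, it splits again according to the limit behaviour
of the ergodic sums, and one branch requires following their
discontinuities along multiples of $q_n$.

We replace these cases by one observation (Proposition~\ref{key}).
For infinitely many $n$, the $L^1$ norm of the ergodic sum of
$\varphi$ at time $q_n$ is at most ten times the distance $\delta$
from $q_n\beta$ to $\Z$. Adding about $1/(2\delta)$ translates of
this sum gives an ergodic sum which is bounded in $L^1$ and is
\emph{everywhere} at least $1/4$ in absolute value. This forces a
non-zero essential value. The diagonal is obtained by comparing the
sums at $x$ and at $x+t/q_n$ (Proposition~\ref{diag}). Neither the
Denjoy--Koksma inequality nor limit distributions are needed.

The ingredients have the following sources. Multiples of $q_n$ with
multiplier of order $1/\delta$ are used in \cite[\S3.3]{CoPi12}; see
also \cite{Or83,Co09}. Lemma~\ref{arith} is a variant of
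\cite[Lemma~2.4]{CoPi12}, which is attributed there to
\cite{Co80,La88,KrLi91,Co09}. Lemma~\ref{approx} appears, with
another constant, in the work of Conze, Isola and Le Borgne
\cite[\S1.2]{CoIsLe17} on limit theorems. Exploiting the slope of the
ergodic sums is an old idea; see for instance \cite{Pa90}. The two
lemmas of Section~\ref{ess} are standard \cite{Sc77,LePaVo96}. Our
contribution is Proposition~\ref{key} and the shorter route that it
permits. All the lemmas are proved below.

\section{Preliminaries}

We write $\|u\|$ for the distance from $u\in\R$ to $\Z$, and
$\|\cdot\|_1$ for the norm of $L^1(\mu)$. For a function $f$ on $\T$
and $N\geq1$, we set $f_N(x)=\sum_{k=0}^{N-1}f(x+k\alpha)$.

\subsection{Irrational rotations}

Let $a_n$ be the partial quotients and $p_n/q_n$ the convergents of
$\alpha$. Both $(p_n)$ and $(q_n)$ solve the recurrence
$u_{n+1}=a_{n+1}u_n+u_{n-1}$, and (see \cite{Kh})
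\begin{equation}\label{cf}
|p_nq_{n+1}-p_{n+1}q_n|=1,\qquad
|q_n\alpha-p_n|\leq\frac1{a_{n+1}q_n}.
\end{equation}

\begin{Lemma}\label{arith}
If $\beta\notin\Z\alpha+\Z$, then $\|q_n\beta\|\geq 1/(4a_{n+1})$ for
infinitely many $n$.
\end{Lemma}

\begin{proof}
Otherwise, for all $n\geq n_0$ we can write
$q_n\beta=b_n+\varepsilon_n$ with $b_n\in\Z$ and
$|\varepsilon_n|<1/(4a_{n+1})$. For $n>n_0$ the integer
$$b_{n+1}-a_{n+1}b_n-b_{n-1}
=-\varepsilon_{n+1}+a_{n+1}\varepsilon_n+\varepsilon_{n-1}$$
has absolute value less than $3/4$, so it vanishes. By \eqref{cf}
there are $j,k\in\Z$ such that $b_n=jp_n+kq_n$ for $n=n_0$ and
$n=n_0+1$. The recurrence extends this to all $n\geq n_0$. Hence
$\beta=\lim b_n/q_n=j\alpha+k$, a contradiction.
\end{proof}

For $0\leq t<1$ we have $\psi(x+t)-\psi(x)=t-1_{[1-t,1)}(\{x\})$,
a function of $L^1$ norm $2t(1-t)$. Therefore
\begin{equation}\label{transl}
\|\psi(\cdot+t)-\psi\|_1\leq2\|t\|\qquad(t\in\R).
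\end{equation}

\begin{Lemma}\label{approx}
For every $n\geq1$,
$\ \|\psi_{q_n}-\psi(q_n\,\cdot)\|_1\leq1/a_{n+1}$.
\end{Lemma}

\begin{proof}
Write $p/q=p_n/q_n$. As $p$ and $q$ are coprime,
$$\sum_{k=0}^{q-1}\psi(x+kp/q)=\sum_{k=0}^{q-1}\psi(x+k/q)=\psi(qx).$$
The last equality is Hermite's identity: both sides are
$1/q$-periodic and equal $qx-\frac12$ on $[0,1/q)$. Compare the first
sum with $\psi_q$ term by term. By \eqref{transl} and \eqref{cf}, the
total error in $L^1$ is at most
$\sum_{k<q}2k|\alpha-p/q|\leq q|q\alpha-p|\leq1/a_{n+1}$.
\end{proof}

\subsection{Essential values and regularity}\label{ess}

Let $\Phi:\T\to\R^r$ be measurable. It defines the skew product
$T_\Phi(x,y)=(Tx,y+\Phi(x))$. A \emph{coboundary} is a function
$\eta-\eta\circ T$ with $\eta$ measurable, and two cocycles are
\emph{cohomologous} if they differ by a coboundary. We call $\Phi$
\emph{regular} if it is cohomologous to a cocycle $\Phi'$ with values
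in a closed subgroup $H$ such that $T_{\Phi'}$ is ergodic on
$\T\times H$, where $H$ carries its Haar measure.

A vector $g$ is a \emph{period} of a function $F$ on $\T\times\R^r$
if $F(x,y+g)=F(x,y)$ a.e. Let $\E(\Phi)$ be the set of common periods
of all bounded measurable $T_\Phi$-invariant functions. It is a
closed subgroup of $\R^r$, unchanged when a coboundary is added to
$\Phi$. It coincides with the group of finite essential values
\cite[Theorem~5.2]{Sc77}, but only the description by periods will be
used. In the next two lemmas $E=\E(\Phi)$.

\begin{Lemma}\label{rigid}
Suppose that $\|N_k\alpha\|\to0$ and that the functions
$\dist(\Phi_{N_k},E)$ are bounded in $L^1$. Then they tend to $0$ in
measure.
\end{Lemma}

\begin{proof}
By Markov's inequality it suffices to show that
$\mu\{\varepsilon\leq\dist(\Phi_{N_k},E)\leq R\}\to0$ for
$0<\varepsilon<R$. The set
$\{y:\varepsilon\leq\dist(y,E)\leq R\}$ has the form $K+E$, with $K$
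compact and disjoint from $E$. So it is enough to find, for each
$g\notin E$, a closed ball $U$ centred at $g$ with
$\mu\{\Phi_{N_k}\in U+E\}\to0$.

Take a bounded invariant $F$ of which $g$ is not a period, and put
$$\rho(x,h)=\int_{\R^r}|F(x,y-h)-F(x,y)|\,e^{-|y|}\,dy .$$
The function $\rho(x,\cdot)$ is continuous, and its zero set is the
group $P(x)$ of periods of $F(x,\cdot)$. For a.e.\ $x$ we have
$P(Tx)=P(x)$ and $E\subset P(x)$ (test a countable dense subset of
$E$); in particular $\rho(x,\cdot)$ is $E$-periodic. Since
$g\notin P(x)$ on a set of positive measure, some closed ball $U$
centred at $g$ misses $P(x)$ on a set of positive measure, hence
a.e.\ by ergodicity of $T$. Thus $c(x):=\min_U\rho(x,\cdot)>0$ a.e.
Invariance gives $F(x,y-\Phi_N(x))=F(x+N\alpha,y)$ a.e., so
$$\int_{\{\Phi_{N_k}\in U+E\}}c\,d\mu\leq
\iint|F(x+N_k\alpha,y)-F(x,y)|\,e^{-|y|}\,dy\,dx .$$
The right-hand side tends to $0$ by continuity of translations in
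$L^1$. As $c>0$ a.e., it follows that
$\mu\{\Phi_{N_k}\in U+E\}\to0$.
\end{proof}

\begin{Lemma}\label{reg}
The cocycle $\Phi$ is regular in each of the following cases:

a) $\Phi$ is cohomologous to a cocycle with values in $E$;

b) $\R^r/E$ is compact.
\end{Lemma}

\begin{proof}
Fix a Borel section $s:\R^r/E\to\R^r$.

a) We may assume that $\Phi$ takes values in $E$. If $f$ is a bounded
invariant function on $\T\times E$, then $f(x,y-s(y+E))$ is a bounded
invariant function on $\T\times\R^r$, hence is $E$-periodic. So $f$
depends on $x$ alone, and is constant by ergodicity of $T$.

b) Let $\Gamma$ be the group of characters $\chi$ of the torus
$G=\R^r/E$ such that $\chi\circ\Phi=u/u\circ T$ for some measurable
$u$ of modulus one. Every bounded invariant $F$ descends to
$\T\times G$. Its Fourier coefficient
$u(x)=\int_GF(x,y)\overline{\chi(y)}\,dy$ satisfies
$u=(\chi\circ\Phi)\,u\circ T$. Hence $|u|$ is constant, and $u=0$
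unless $\chi\in\Gamma$. An element of $G$ annihilated by $\Gamma$ is
therefore a period of every such $F$, so it is zero. By duality,
$\Gamma$ contains all characters. Applying this to the coordinates of
the torus, we get a measurable $\eta:\T\to G$ with
$\Phi=\eta-\eta\circ T$ modulo $E$. Lifting $\eta$ by $s$ brings us
to case a).
\end{proof}

\section{A step cocycle over an irrational rotation}

Fix $\beta\in[0,1)$ and let
$$\varphi(x):=\psi(x+\beta)-\psi(x)=\beta-1_{[1-\beta,1)}(\{x\}).$$
All values of $\varphi_N$ lie in $N\beta+\Z$. If $\beta\in j\alpha+\Z$
with $j\in\Z$, then $\varphi=\psi\circ T^j-\psi$ is a coboundary, by
telescoping. The next proposition deals with all other $\beta$ at
once.

\begin{Prop}\label{key}
If $\beta\notin\Z\alpha+\Z$, there are integers $N\geq1$ with
$\|N\alpha\|$ arbitrarily small such that
$$\|\varphi_N\|_1\leq5\qquad\text{and}\qquad
|\varphi_N(x)|\geq\tfrac14\ \text{ for every }x\in\T .$$
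\end{Prop}

\begin{proof}
Take a large $n$ given by Lemma~\ref{arith}, and write $q=q_n$,
$a=a_{n+1}$ and $\delta=\|q\beta\|$, so that
$1/(4a)\leq\delta\leq1/2$. Lemma~\ref{approx}, used twice, and
\eqref{transl} give
\begin{equation}\label{L1}
\|\varphi_q\|_1\leq\|\psi(q\,\cdot+q\beta)-\psi(q\,\cdot)\|_1+\frac2a
\leq2\delta+\frac2a\leq10\,\delta .
\end{equation}
Put $m=\lfloor1/(2\delta)\rfloor\geq1$ and $N=mq$. Then
$1/4\leq m\delta\leq1/2$ and $m\leq2a$.

Since $\varphi_N$ is a sum of $m$ translates of $\varphi_q$, we have
$\|\varphi_N\|_1\leq10\,m\delta\leq5$. Since its values lie in
$N\beta+\Z=\pm m\delta+\Z$, we have $|\varphi_N|\geq1/4$ everywhere.
Finally, \eqref{cf} gives $\|N\alpha\|\leq m/(aq)\leq2/q$.
\end{proof}

As a by-product we recover the one-dimensional result of
\cite[\S3.5]{CoPi12}, stated there for $1_{[0,\beta)}-\beta$, which
is a translate of $-\varphi$.

\begin{Cor}
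The cocycle $\varphi$ is regular for every $\beta$.
\end{Cor}

\begin{proof}
Coboundaries are regular. If $\beta\notin\Z\alpha+\Z$, then
Proposition~\ref{key} and Lemma~\ref{rigid} exclude
$\E(\varphi)=\{0\}$. So $\R/\E(\varphi)$ is compact, and
Lemma~\ref{reg} applies.
\end{proof}

\section{Application to affine cocycles}

\subsection{The diagonal}

Let $\Psi$ be given by \eqref{Psi}, with arbitrary $d$ and
$\beta_1,\dots,\beta_d$, and put
$\Delta=\{(t,\dots,t):t\in\R\}\subset\R^{d+1}$. The following is
\cite[Proposition~4.1]{CoPi12}.

\begin{Prop}\label{diag}
$\Delta\subset\E(\Psi)$.
\end{Prop}

\begin{proof}
Write $E=\E(\Psi)$. By Lemma~\ref{approx} the sequence $(\Psi_{q_n})$
is bounded in $L^1$, so $\dist(\Psi_{q_n},E)\to0$ in measure by
Lemma~\ref{rigid}.

Fix $0<t<1/(d+1)$ and let $q=q_n$. We have
$\psi(z+t/q)-\psi(z)=t/q$ for $z$ outside an arc of length $t/q$.
Apply this to the $(d+1)q$ terms occurring in $\Psi_q$. It gives
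$$\Psi_q(x+t/q)-\Psi_q(x)=(t,\dots,t)$$
on a set of measure at least $1-(d+1)t>0$. For any $\varepsilon>0$
and all large $n$, this set contains a point $x$ at which both
$\Psi_q(x+t/q)$ and $\Psi_q(x)$ are within $\varepsilon$ of $E$.
Since $E$ is a closed group, $(t,\dots,t)\in E$. These vectors
generate $\Delta$.
\end{proof}

\subsection{The case $d=1$}

\begin{Th}\label{main}
For every irrational $\alpha$ and every $\beta\in[0,1)$, the cocycle
$\Psi(x)=(\psi(x),\psi(x+\beta))$ is regular over the rotation by
$\alpha$.
\end{Th}

\begin{proof}
By Proposition~\ref{diag}, $E=\E(\Psi)$ contains $\Delta$. Note that
$\Psi=(\psi,\psi)+(0,\varphi)$.

If $\beta\in\Z\alpha+\Z$, then $\varphi$ is a coboundary. So $\Psi$
is cohomologous to $(\psi,\psi)$, which takes values in
$\Delta\subset E$, and Lemma~\ref{reg}\,a) applies.

Let $\beta\notin\Z\alpha+\Z$. If $E=\Delta$, then
$\dist(\Psi_N,E)=|\varphi_N|/\sqrt2$. At the times given by
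Proposition~\ref{key}, these functions are bounded in $L^1$ and
bounded below by $1/(4\sqrt2)$, contrary to Lemma~\ref{rigid}. Hence
$E$ contains the line $\Delta$ and a vector outside it. Thus $\R^2/E$
is compact, and Lemma~\ref{reg}\,b) applies.
\end{proof}

\begin{Remark}
For any $d$, one can take $\delta=\max_j\|q\beta_j\|$ in the proof of
Proposition~\ref{key}. All the differences
$\psi_N(\cdot+\beta_j)-\psi_N$ then have $L^1$ norm at most $5$, and
one of them has absolute value at least $1/4$ everywhere. Hence
$\E(\Psi)\neq\Delta$ as soon as some $\beta_j\notin\Z\alpha+\Z$. The
assumption $d=1$ is needed only to deduce from this that $\E(\Psi)$
is cocompact.
\end{Remark}

\end{document}
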